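# Stack-sorting preimages of 321-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the permutations whose image under West's stack-sorting map avoids 321. They form the class Av(34251, 35241, 45231), the only case left open in Defant's enumeration of the preimages of classes defined by patterns of length three. We prove that their number is asymptotic to $K(6+2\sqrt5)^n n^{-\alpha}$, for an explicit irrational $\alpha$. Their generating function is thus not D-finite. This confirms two predictions of Albert, Bean, Claesson, Nadeau, Pantone and Ulfarsson, and gives a counterexample to the Noonan–Zeilberger conjecture with three patterns of length five.

We encode a preimage as a walk in a quadrant. Using a staircase construction and Bousquet-Mélou and Chapoton's substitution at the last peak, we also give the growth rate when 321 is replaced by a decreasing pattern of any length.

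## 1. Introduction

Noonan and Zeilberger conjectured in 1996 that the permutations avoiding a finite set of patterns always have a *D-finite* generating function, that is, one that satisfies a linear differential equation with polynomial coefficients [19]. Garrabrant and Pak refuted this with thousands of patterns of length 80 [15]. Experiments have pointed to much smaller counterexamples [1, 2]. This paper settles one of these cases, which comes from stack-sorting.

A permutation *avoids* a pattern $q$ if none of its subsequences is ordered like $q$. We write $\mathrm{Av}(q_1,q_2,\dots)$ for the set of permutations that avoid every $q_i$. The *stack-sorting map* $s$ fixes the empty word and satisfies $s(LnR)=s(L)s(R)n$, where $n$ is the largest entry [20]. Let $\mathcal S(q)=s^{-1}(\mathrm{Av}(q))$, and let $a_n(q)$ be the number of its elements of size $n$.

For instance, $\mathcal S(231)$ consists of the two-stack-sortable permutations, counted by Zeilberger [21]. Bouvel and Guibert treated the patterns 132 and 312 [9]. Defant then completed the enumeration for every set of patterns of length three except $\{321\}$ [11, 12]. In this last case,
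$$\mathcal S(321)=\mathrm{Av}(34251,\,35241,\,45231),\tag{1}$$
and he proved that the growth rate lies between $8.4199$ and $11.6569$ [11]. Albert et al. later computed several hundred terms. From these they estimated the growth rate to be $6+2\sqrt5$, and predicted that the generating function is not D-finite [1]. We prove both statements.

**Theorem 1.1.** *There is a constant $K>0$ such that*
$$a_n(321)\sim K\,(6+2\sqrt5)^n\,n^{-\alpha},\qquad \alpha=1+\frac{\pi}{\arccos\left(2/\sqrt{9+5\sqrt5}\right)}=3.8318\ldots$$
*The exponent $\alpha$ is irrational, and the generating function of $\mathrm{Av}(34251,35241,45231)$ is not D-finite.*

The value $6+2\sqrt5$ is an instance of a general rule. Given a pattern $q$, let $q^+$ be obtained by increasing all its entries by one and appending the entry 1.

**Theorem 1.2.** *Let $q$ be a pattern of length at least two that ends with 1. Then $\gamma(q)=\lim a_n(q)^{1/n}$ exists, and*
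$$\gamma(q^+)=\Big(1+\sqrt{1+\gamma(q)}\Big)^2 .$$

**Example 1.3.** The numbers $a_n(21)$ are the Catalan numbers, so $\gamma(21)=4$. The theorem then determines $\gamma$ for all decreasing patterns:
$$\gamma(321)=6+2\sqrt5,\qquad \gamma(4321)=\Big(1+\sqrt{7+2\sqrt5}\Big)^2,\qquad\dots$$
Zeilberger's formula gives $\gamma(231)=27/4$. This starts a second infinite family, with $\gamma(3421)=35/4+\sqrt{31}$.

Bousquet-Mélou and Chapoton [8] count greedy and ordinary Tamari intervals by substituting paths at the last peak, instead of concatenating them, and by following the final descent of the upper path. In Section 2 we encode preimages by Tamari intervals. Their product then lifts to a product that preserves pattern avoidance, and the final descent becomes the set of left-to-right maxima. In Section 3 we contract the subtrees that miss these maxima, and arrive at a walk in a quadrant.

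Section 4 proves Theorem 1.1. It follows the strategy of Bostan, Raschel and Salvy [6], based on theorems of Denisov and Wachtel [14]. An additional argument is needed because our steps have different sizes, and one estimate is postponed to Appendix A. In Section 5 we use the product to prove Theorem 1.2. Section 6 lists some questions.

## 2. Decreasing trees and the Tamari order

In a *binary tree*, each node has an optional left child and an optional right child. Binary trees with $j$ nodes are counted by the Catalan number $C_j$, and we write $\mathbf C(z)=\sum_{j\ge0}C_jz^j$. A tree labelled bijectively by $1,\dots,n$ is *decreasing* if every node is larger than its children.

The tree of a permutation $\sigma=LnR$ has root $n$, and its two subtrees are the trees of $L$ and $R$. This is a bijection between permutations and decreasing binary trees, and $s(\sigma)$ is the list of labels in postorder (see [7]). We identify $\sigma$ with its tree.

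Say that an unlabelled binary tree $T$ and a permutation $\pi$ of the same size are *compatible* if writing $\pi$ on $T$ in postorder gives a decreasing tree. Then $a_n(q)$ counts the compatible pairs $(T,\pi)$ of size $n$ in which $\pi$ avoids $q$. We will often use the fact that, in postorder, the proper descendants of a node fill an interval of positions just before that node.

Let us recall why (1) holds. An entry $b$ precedes a smaller entry $b'$ in $s(\sigma)$ exactly when they lie in the left and right subtrees, respectively, of some node. This means that $\sigma$ has a subsequence $b\,c\,b'$ with $c>b$. Hence $s(\sigma)$ contains 321 if and only if $\sigma$ has a subsequence $b_1c_1b_2c_2b_3$ with $b_1>b_2>b_3$ and $c_i>b_i$. The possible patterns of such a subsequence are the three listed in (1).

### 2.1. Preimages as intervals

Take a plane forest with nodes $1,\dots,n$ in postorder. Walk around it from right to left, writing an up step on entering a node and a down step on leaving it. This gives a Dyck path. Its last peak is node 1, and its final descent corresponds to node 1 and its ancestors. Two paths satisfy $v\le w$ in the Tamari order if and only if every node has at least as many descendants in $w$ as in $v$ [16].

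Let $v(T)$ be the path of the plane tree obtained from $T$ by forgetting whether only children are left or right children. Let $w(\pi)$ be the path of the forest in which the parent of $i$ is the least $j>i$ such that $\pi_j>\pi_i$.

**Lemma 2.1.** *The pair $(T,\pi)$ is compatible if and only if $v(T)\le w(\pi)$. The final descent of $w(\pi)$ corresponds to the left-to-right maxima of $\pi$.*

*Proof.* In the forest of $\pi$, the proper descendants of $j$ form the longest interval just before $j$ whose entries are smaller than $\pi_j$. Compatibility says that, for every $j$, this interval contains the proper descendants of $j$ in $T$. Node 1 and its successive ancestors are the positions of the successive left-to-right maxima. ∎

Other links between stack-sorting and Tamari intervals can be found in [13].

### 2.2. A monoid structure on preimages

In [8], the product $v*v'$ of two Dyck paths is obtained by replacing the last peak of $v$ by $v'$, and $[v,w]*[v',w']=[v*v',w*w']$. For the ordinary Tamari order it is used there when $v'$ is the path of a single tree, which is always the case here.

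We lift this product to permutations. Let $\sigma$ and $\sigma'$ be decreasing trees of sizes $n,n'\ge1$. Add $n'-1$ to all labels of $\sigma$. Then replace its first node in postorder, which is a leaf, by the tree $\sigma'$, whose root takes the label of that leaf. The result $\sigma*\sigma'$ is a decreasing tree of size $n+n'-1$. For instance, $132*21=2143$.

Write $\pi\oplus\rho$ for the permutation made of $\pi$ followed by a copy of $\rho$ on larger values. Write $\pi^-$ for $\pi$ without its last entry. By construction,
$$s(\sigma*\sigma')=s(\sigma')^-\oplus s(\sigma).\tag{2}$$
It follows that the interval of $\sigma*\sigma'$ is the product of the intervals of $\sigma$ and $\sigma'$.

**Proposition 2.2.** *Let $q$ have length at least two and end with 1. Then the non-empty elements of $\mathcal S(q)$ are closed under $*$. The limit $\gamma(q)$ exists and lies in $[1,\infty)$.*

*Proof.* Since $q$ ends with its minimum, an occurrence of $q$ in $\pi\oplus\rho$ lies within one summand. Closure thus follows from (2).

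The two factors of a product can be recovered once their sizes are known. Hence the sequence $(a_{n+1}(q))_{n\ge0}$ is supermultiplicative. It is positive because $\mathcal S(q)$ contains the identity, so Fekete's lemma applies. Finally, $a_n(q)$ is at most $4^n$ times the number of $q$-avoiding permutations of size $n$, and this number grows at most exponentially [17]. ∎

## 3. Decomposition along the final descent

In this section and the next, $a_n$ stands for $a_n(321)$. We express this number in terms of walks in $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$, with the following steps.

| Colour | Displacement | Size | Weight |
|---|---|---|---|
| red | $(\varepsilon,e)$, with $\varepsilon\in\{-1,0,1\}$ and $e\ge0$ | $1$ | $\binom{2}{1-\varepsilon}$ |
| blue | $(1,-j)$, with $j\ge1$ | $j$ | $C_j$ |

The size of a walk is the sum of the sizes of its steps. Its weight is the product of their weights.

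**Proposition 3.1.** *For $n\ge1$, the number $a_n$ is the total weight of the walks of size $n-1$ that start on $\{0\}\times\mathbb N$, stay in $\mathbb N^2$ and end at $(0,0)$.*

Equivalently, $a_n=\sum_{g\ge0}f_{n-1}(0,g)$, where $f_0$ is the indicator function of $(0,0)$ and, for $n\ge1$ and $h,g\ge0$,
$$f_n(h,g)=\sum_{\varepsilon=-1}^{1}\sum_{e\ge0}\binom2{1-\varepsilon}f_{n-1}(h+\varepsilon,g+e)+\sum_{j=1}^{g}C_j\,f_{n-j}(h+1,g-j).$$
Here $f_n(h,g)=0$ if $n<0$ or $h<0$. The sums are finite, since $f_n(h,g)=0$ for $g>n$.

**Example.** The recurrence gives $1,2,6,24$, and then
$$a_5=65+33+14+5=117,\qquad a_6=320+190+90+38+14=652.$$
The value $117=5!-3$ agrees with (1).

To prove the proposition, colour an entry of $\pi$ *red* if it is a left-to-right maximum, and *blue* otherwise. The red entries are those of the final descent of $w(\pi)$. We describe in turn the trees and the permutations that fit a given sequence of colours.

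### 3.1. Description of the trees

**Lemma 3.2.** *Let $\pi$ avoid 321, and write it in postorder on a binary tree $T$. Then $(T,\pi)$ is compatible if and only if no blue node has a red child.*

*Proof.* The blue entries increase. Indeed, a decreasing pair of blue entries is preceded by a larger entry, which creates a 321.

Assume that no blue node has a red child. A red node exceeds all earlier entries, and a blue node exceeds all earlier blue entries. So every node exceeds its children.

Conversely, assume that the tree is decreasing, and let $b$ be a node with a red child $c$. The entries between $c$ and $b$ are descendants of $b$, and the entries before $c$ are smaller than $c$. Hence $b$ is a left-to-right maximum. ∎

The compatible trees are thus obtained from trees in which all blue nodes are leaves, by substituting a non-empty blue tree for each blue leaf. On the lower path, these are substitutions at peaks.

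We also recall the Łukasiewicz encoding. Read a binary tree in postorder, with a counter $h$ that starts at $-1$. A node with $1-\varepsilon$ children adds $\varepsilon$ to $h$, and there are $\binom2{1-\varepsilon}$ kinds of such nodes. Then $h+1$ is the number of subtrees waiting for a parent. A sequence of nodes encodes a tree, necessarily unique, if and only if $h\ge0$ after each node and $h=0$ at the end.

### 3.2. Description of the permutations

Set $g_0=0$ and $g_i=\max(\pi_1,\dots,\pi_i)-i$. This is the number of values below the current maximum that have not been used yet.

**Lemma 3.3.** *Fix a sequence of $n$ colours. The map $\pi\mapsto(g_i)$ is a bijection from the 321-avoiding permutations with these colours to the sequences of non-negative integers such that $g_0=g_n=0$ and*
$$g_i\ge g_{i-1}\ \text{ if $i$ is red},\qquad g_i=g_{i-1}-1\ \text{ if $i$ is blue}.$$

*Proof.* The conditions are clearly necessary. A red entry is given by $\pi_i=g_i+i$. A blue entry must be the least unused value, since a smaller unused value would later be a blue entry. So the map is injective.

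Conversely, apply these two rules to a sequence that satisfies the conditions. Before a blue position we have $g_{i-1}\ge1$, so the least unused value lies below the current maximum. The entries therefore have the prescribed colours. The condition $g_n=0$ ensures that they form a permutation of $1,\dots,n$. It avoids 321, being a union of two increasing sequences. ∎

### 3.3. Proof of Proposition 3.1

Take a compatible pair $(T,\pi)$ with $\pi$ avoiding 321. Contract each maximal blue subtree of $T$ to a leaf. Read the contracted tree in postorder and record $(h,g)$, starting from $(-1,0)$.

A red node gives a red step, whose weight accounts for the kind of the node. A blue subtree with $j$ nodes has $C_j$ possible shapes. It adds 1 to $h$, and it fills $j$ consecutive blue positions of $\pi$. It thus gives the blue step $(1,-j)$. Since $g$ decreases along these positions, it suffices to test $g\ge0$ at the end of the step.

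By Sections 3.1 and 3.2, $a_n$ is the total weight of the walks of size $n$ from $(-1,0)$ to $(0,0)$ that lie in $\mathbb N^2$ after every step. The first step of such a walk is a red step $(1,e)$, of size 1 and weight 1. Deleting it gives the proposition. ∎

For instance, $\sigma=35124$ has image $31245$. Its only maximal blue subtree consists of the nodes 1 and 2, and its walk is $(0,2),(1,0),(1,0),(0,0)$.

## 4. Asymptotic solution of the recurrence

### 4.1. A centred random walk

Set
$$t=\frac1{6+2\sqrt5}=\frac{3-\sqrt5}8,\qquad x=5-2\sqrt5,\qquad y=\frac1{\sqrt5}.$$
To a step of displacement $(\xi,\eta)$ and size $\zeta$, assign a mass equal to its weight times $x^\xi y^\eta t^\zeta$.

The series $\mathbf B=\mathbf C-1$ satisfies $z=\mathbf B/(1+\mathbf B)^2$. We have $t/y=y/(1+y)^2$ and $y<1$. Hence $t/y<1/4$ and $\mathbf B(t/y)=y$. The total masses of the red and blue steps are therefore
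$$\frac{t(1+x)^2}{x(1-y)}=3-\sqrt5\qquad\text{and}\qquad x\,\mathbf B(t/y)=\sqrt5-2 .$$
They add up to 1, so we have defined a random vector $(\xi,\eta,\zeta)$. It has exponential moments, because $y<1$ and $t/y<1/4$. Its support contains $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ and $(1,-2,2)$, whose differences generate $\mathbb Z^3$. We write $m=\mathbb E\zeta$.

For a red step, $\xi$ and $\eta$ are independent, and $\eta$ is geometric with ratio $y$. For a blue step, the identity $z\mathbf B'/\mathbf B=(1+\mathbf B)/(1-\mathbf B)$ shows that $-\eta$ has mean $(1+y)/(1-y)$ and variance $2y(1+y)/(1-y)^3$. The conditional moments are as follows.

| | $\xi$ | $\eta$ | $\xi^2$ | $\xi\eta$ | $\eta^2$ |
|---|---|---|---|---|---|
| red | $\frac{1-\sqrt5}4$ | $\frac{1+\sqrt5}4$ | $\frac{11-\sqrt5}{16}$ | $-\frac14$ | $\frac{2+\sqrt5}2$ |
| blue | $1$ | $-\frac{3+\sqrt5}2$ | $1$ | $-\frac{3+\sqrt5}2$ | $\frac{29+13\sqrt5}4$ |

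Averaging the two rows with the above masses gives $\mathbb E\xi=\mathbb E\eta=0$ and
$$\mathbb E\xi^2=\Big(\frac{1+\sqrt5}4\Big)^2,\qquad \mathbb E\xi\eta=-\frac{1+\sqrt5}4,\qquad \mathbb E\eta^2=\frac{9+5\sqrt5}4 .$$
Let $\Gamma$ be the covariance matrix of $(\xi,\eta)$. The correlation coefficient is $-\cos\theta$, where
$$\theta=\arccos\frac2{\sqrt{9+5\sqrt5}}.$$
We set $\nu=\pi/\theta$, so that $\alpha=1+\nu$.

Consider the walk with independent steps of this law. Let $Z_\ell$ be its position and $N_\ell$ its size after $\ell$ steps. Let $\tau$ be the first time it leaves $\mathbb N^2$. A subscript in $\mathbb P$ indicates the starting point or the starting law. Let $\lambda$ be the law that gives mass $(1-y)y^e$ to $(0,e)$, for $e\ge0$. Proposition 3.1 now reads
$$(1-y)\,t^n a_{n+1}=u_n:=\sum_{\ell\ge0}\mathbb P_\lambda\big(\tau>\ell,\ Z_\ell=0,\ N_\ell=n\big).\tag{3}$$
We use primes for the reversed walk, whose steps have displacement $(-\xi,-\eta)$ and size $\zeta$.

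### 4.2. The two ends of the walk

We need the following case of [14, Theorems 1 and 3, Example 2]. Consider a centred walk on $\mathbb Z^2$ with finite moments of all orders and correlation $-\cos\theta\in(-1,1)$. Assume that from every point of $\mathbb N^2$ it can move by $(1,1)$, in finitely many steps, without leaving $\mathbb N^2$. Then, for every $z\in\mathbb N^2$:

**(A)** $\mathbb P_z(\tau>k)\sim V(z)\,k^{-\nu/2}$, where $V$ is positive and satisfies $V(z)=\mathbb E_z[V(Z_1);\tau>1]$.

**(B)** Conditionally on $\tau>k$, the vector $Z_k/\sqrt k$ converges in law. The limit does not depend on $z$, and has a density on the open quadrant.

The assumption on moves is what makes $V$ positive. Our walk satisfies it thanks to the step $(1,1)$. The reversed walk does too, using the steps $(1,0),(1,0),(-1,1)$.

**Lemma 4.1.** *We have $\mathbb P_\lambda(\tau>k)\sim V_\lambda\,k^{-\nu/2}$ for some $V_\lambda\in(0,\infty)$, and (B) holds under $\mathbb P_\lambda$.*

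*Proof.* Put $p(z)=\mathbb P_0(Z_1=z)$ and $V_k(z)=k^{\nu/2}\,\mathbb P_z(\tau>k)$. By (A), $V_k\to V$ pointwise, and
$$\sum_{z\in\mathbb N^2}p(z)V_k(z)=k^{\nu/2}\,\mathbb P_0(\tau>k+1)\longrightarrow V(0)=\sum_{z\in\mathbb N^2}p(z)V(z).$$
Scheffé's lemma gives $\sum_z p(z)|V_k(z)-V(z)|\to0$. Since $p(0,e)=2ty^e$, the law $\lambda$ is bounded by a multiple of $p$. We may therefore average (A) and (B) with respect to $\lambda$. ∎

### 4.3. The middle of the walk

For $M\in\mathbb Z$, define
$$G(z,M)=\sum_{\ell\ge0}\mathbb P_0(Z_\ell=z,\ N_\ell=M),\qquad G^+(z,z',M)=\sum_{\ell\ge0}\mathbb P_z(\tau>\ell,\ Z_\ell=z',\ N_\ell=M).$$
Clearly $G^+(z,z',M)\le G(z'-z,M)$.

For $r>0$, let $\phi_r$ be the centred Gaussian density on $\mathbb R^2$ with covariance $r\Gamma$. For $r\le0$, let $\phi_r=0$. The next lemma is proved in Appendix A.

**Lemma 4.2.**

*(i) Uniformly in $z$ and $M$, we have $G(z,M)=O\big(1/(1+|z|^2+|M|)\big)$.*

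*(ii) If $z_n/\sqrt n\to v$ and $M_n/n\to r$, with $(v,r)\ne(0,0)$, then $nG(z_n,M_n)\to\phi_{r/m}(v)/m$.*

Let $W$ be a Brownian motion with covariance $\Gamma$, and let $\tau_W$ be its exit time from the open quadrant. The motion killed at $\tau_W$ has transition density
$$\phi^+_r(v,v')=\phi_r(v'-v)-\mathbb E_v\big[\phi_{r-\tau_W}(v'-W_{\tau_W})\big].\tag{4}$$
This density is positive when $r>0$ and $v,v'$ lie in the open quadrant.

**Lemma 4.3.** *Assume that $z_n/\sqrt n\to v$ and $z_n'/\sqrt n\to v'$, with $v$ and $v'$ in the open quadrant, and that $M_n/n\to r>0$. Then*
$$nG^+(z_n,z'_n,M_n)\to\phi^+_{r/m}(v,v')/m .$$

*Proof.* The strong Markov property at time $\tau$ gives
$$G^+(z_n,z_n',M_n)=G(z_n'-z_n,M_n)-\mathbb E_{z_n}\big[G(z_n'-Z_\tau,\,M_n-N_\tau)\big].$$
Almost surely, $\tau_W$ is finite and is also the exit time of $W$ from the closed quadrant. Donsker's theorem and the law of large numbers thus show that $(Z_\tau/\sqrt n,\,N_\tau/n)$ converges in law to $(W_{\tau_W},\,m\tau_W)$. By Skorokhod's theorem, we may assume that the convergence is almost sure.

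Since $Z_\tau\notin\mathbb N^2$, we have $|z_n'-Z_\tau|\ge c\sqrt n$ for some constant $c>0$ and all large $n$. So $nG(z_n'-Z_\tau,M_n-N_\tau)$ is bounded, by Lemma 4.2(i). We conclude using Lemma 4.2(ii), dominated convergence and (4). ∎

### 4.4. Proof of Theorem 1.1

Let $k=\lfloor n/(3m)\rfloor$. The terms of (3) with $\ell<2k$ add up to at most $\mathbb P(N_{2k}\ge n)$, which is exponentially small by Chernoff's bound.

In the other terms, we cut off the first $k$ steps and the last $k$ steps, and read the latter backwards. Let $Z$ and $Z'$ be independent, started from $\lambda$ and from $0$ respectively, and put $M=n-N_k-N_k'$. For some $c>0$, we obtain
$$u_n=\mathbb P_\lambda(\tau>k)\;\mathbb P_0(\tau'>k)\;\mathbb E\big[G^+(Z_k,Z_k',M)\,\big|\,\tau>k,\ \tau'>k\big]+O(e^{-cn}).\tag{5}$$
By (A) and Lemma 4.1, the product of the two probabilities is asymptotic to a positive multiple of $n^{-\nu}$.

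For each $\delta>0$, the event $|M/n-1/3|>\delta$ has exponentially small probability. This remains true after conditioning, because the conditioning event has probability of order $n^{-\nu}$. As $G^+$ is bounded, the event $M<n/4$ contributes $o(1/n)$ to the conditional expectation. Outside this event, $nG^+$ is bounded, by Lemma 4.2(i).

By (B) and Lemma 4.1, the conditional law of $(Z_k/\sqrt n,\,Z_k'/\sqrt n,\,M/n)$ converges to that of a triple $(U,U',1/3)$, where $U$ and $U'$ lie almost surely in the open quadrant. By Lemma 4.3 and dominated convergence, $n$ times the conditional expectation in (5) tends to
$$\frac1m\,\mathbb E\big[\phi^+_{1/(3m)}(U,U')\big]\in(0,\infty).$$
Hence $u_n$ is asymptotic to a positive multiple of $n^{-1-\nu}$. By (3), this is the claimed estimate of $a_n$.

Suppose now that $\theta/\pi$ is rational. Then $2\cos\theta$ is the sum of a root of unity and its inverse, so all its algebraic conjugates are real. All conjugates of
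$$4\cos^2\theta=\frac{16}{9+5\sqrt5}$$
are then non-negative. But $16/(9-5\sqrt5)$ is negative. Thus $\alpha$ is irrational.

Finally, by [6, Theorem 3], an integer sequence asymptotic to $K\mu^nn^{-\alpha}$, with $K>0$ and $\alpha$ irrational, does not have a D-finite generating function. ∎

## 5. Growth rates for longer patterns

We now prove Theorem 1.2. It is a counterpart for preimages of a theorem of Bóna, according to which passing from $q$ to $q^+$ adds 1 to the square root of the growth rate of $\mathrm{Av}(q)$ [5]. Our colouring is in the spirit of [5, 10], and our arrangement of the values is a staircase, as in [3]. The product of Section 2.2 allows us to assemble the staircase into a single tree.

Fix a pattern $q$ of length at least two that ends with 1. A binary tree with $r$ nodes has $r+1$ *free slots*, where a child is missing.

**Definition 5.1.** For $r\ge1$ and $b\ge0$, a *scheme* of type $(r,b)$ consists of:

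- a tree of $\mathcal S(q)$ with $r$ nodes, called red;
- an unlabelled binary tree, possibly empty, attached to each free slot, these trees having $b$ nodes in total, called blue;
- a word with $r$ letters R and $b$ letters B.

Writing $n=r+b$, the number of schemes of type $(r,b)$ is
$$c_{r,b}=a_r(q)\binom nb\,[z^b]\mathbf C(z)^{r+1}=\frac{r+1}{n+1}\binom nb\binom{n+b}b\,a_r(q).\tag{6}$$

**Lemma 5.2.** *We have $a_n(q^+)\le\sum_{r=1}^n c_{r,n-r}$.*

*Proof.* Take $\sigma\in\mathcal S(q^+)$. Colour an entry of $s(\sigma)$ blue if it ends an occurrence of $q$, and red otherwise. For $q=21$, this is the colouring of Section 3.

The red entries avoid $q$, and the root is red. The blue entries increase, because an occurrence of $q$ followed by an entry smaller than its last one is an occurrence of $q^+$.

Let $d$ be a proper descendant of a blue node $c$, and take an occurrence of $q$ that ends at $c$. Its other entries exceed $c$, so they precede all descendants of $c$. Replacing $c$ by $d$ gives another occurrence of $q$. Hence $d$ is blue.

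The red nodes thus form a tree of $\mathcal S(q)$, up to relabelling, with blue trees in its free slots. Listing the colours of the values $1,\dots,n$ completes a scheme. This scheme determines $\sigma$. ∎

**Lemma 5.3.** *We have $c_{r,b}\le\gamma(q^+)^{r+b+1}$.*

*Proof.* Let $n=r+b$. Take $k$ schemes of type $(r,b)$, with underlying coloured trees $T_1,\dots,T_k$. Let $H_i$ be the tree with a red root, a red leaf as left child, and $T_i$ as right subtree.

Form the product of shapes $H_k*\cdots*H_1$. It has a left branch of red nodes $p_k,\dots,p_0$, and $T_i$ is the right subtree of $p_i$. Its postorder is
$$p_0,\ T_1,\ p_1,\ T_2,\ p_2,\ \dots,\ T_k,\ p_k .$$
Assign the labels in increasing order to:

1. the blue nodes of $T_1$, and then $p_0$;
2. for $i=1,\dots,k-1$ in turn, the red nodes of $T_i$ and the blue nodes of $T_{i+1}$, interleaved according to the word of the $i$th scheme, and then $p_i$;
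3. the red nodes of $T_k$, and then $p_k$.

Within each $T_i$, the red nodes keep the relative order given by the scheme, and the blue nodes increase in postorder.

In $T_i$, the blue labels are below that of $p_{i-1}$, and the red labels lie between those of $p_{i-1}$ and $p_i$. The tree is therefore decreasing. Moreover, every blue entry is smaller than all later entries in postorder.

In an occurrence of $q^+$, all entries but the last would thus be red, and would form an occurrence of $q$. This is impossible, since the red entries form a direct sum of permutations that avoid $q$. So our tree belongs to $\mathcal S(q^+)$.

The colours in $T_i$ are recovered by comparing its labels with that of $p_{i-1}$. The tree thus determines the $k$ schemes, apart from the word of the last one. Hence
$$a_{k(n+1)+1}(q^+)\ge 2^{-n}\,c_{r,b}^{\,k}.$$
We take $k$th roots and let $k\to\infty$, using Proposition 2.2 for $q^+$. ∎

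*Proof of Theorem 1.2.* Let $c_n=\sum_{r=1}^n c_{r,n-r}$. The two lemmas give
$$a_n(q^+)\le c_n\le n\,\gamma(q^+)^{n+1},$$
so that $c_n^{1/n}\to\gamma(q^+)$.

Write $\gamma=\gamma(q)$. By Proposition 2.2, $a_r(q)=\gamma^re^{o(n)}$ uniformly for $1\le r\le n$. Thus (6) gives
$$c_n=e^{o(n)}\sum_{b=0}^n\binom nb\binom{n+b}b\gamma^{n-b}=e^{o(n)}\,[u^n]\,(1+u)^n(\gamma+1+u)^n .$$
We have added the term $b=n$, which is at most twice the preceding one.

After rescaling $u$ by $\sqrt{\gamma+1}$, the last coefficient becomes the constant term of
$$\Big(\gamma+2+\sqrt{\gamma+1}\,(u+u^{-1})\Big)^n.$$
This is $(\gamma+2+2\sqrt{\gamma+1})^n$ times the probability that a lazy simple random walk is at the origin at time $n$. That probability has order $n^{-1/2}$, and the theorem follows. ∎

## 6. Comments and perspectives

### 6.1. An exact solution?

Our proof does not give a closed form for the constant $K$, which involves the harmonic functions of the walk and of its reverse. We also do not know whether the series $\sum_n a_n(321)t^n$ satisfies a non-linear algebraic differential equation.

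### 6.2. Longer decreasing patterns

The proof of (1) shows that $\mathcal S(k\cdots21)$ is the class that avoids the patterns $b_1c_1\cdots b_{k-1}c_{k-1}b_k$ with $b_1>\dots>b_k$ and $c_i>b_i$. There are $1\cdot3\cdots(2k-3)$ such patterns. Theorem 1.2 gives the growth rates of all these classes. For $k\ge4$, we have determined neither the polynomial correction nor the nature of the generating function.

## Appendix A. Estimates for the Green function $G$

Lemma 4.2 is an estimate of the type proved by Ney and Spitzer [18]. We derive it from the local limit theorem.

Let $\psi$ be the centred Gaussian density on $\mathbb R^3$ with the same covariance as $(\xi,\eta,\zeta)$. This vector has moments of all orders, and the differences of its values generate $\mathbb Z^3$. Write $\omega=(z,\,M-m\ell)/\sqrt\ell$. By [4, Theorem 22.1], as $\ell\to\infty$,
$$\sup_{z,M}\ (1+|\omega|)^5\,\Big|\ell^{3/2}\,\mathbb P_0(Z_\ell=z,\,N_\ell=M)-\psi(\omega)\Big|\longrightarrow0.\tag{7}$$
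In particular, uniformly in $\ell\ge1$, $z$ and $M$,
$$\mathbb P_0(Z_\ell=z,\,N_\ell=M)=O\big(\ell^{-3/2}(1+|\omega|)^{-5}\big).\tag{8}$$

*Proof of Lemma 4.2.* For $M\le0$, we have $G(z,M)=0$, except that $G(0,0)=1$. So let $M\ge1$.

By (8), the terms with $M/(2m)\le\ell\le2M/m$ contribute
$$O\bigg(M^{-3/2}\sum_\ell\Big(1+\frac{|z|+|M-m\ell|}{\sqrt M}\Big)^{-5}\bigg)=O\bigg(\frac1M\Big(1+\frac{|z|}{\sqrt M}\Big)^{-4}\bigg).$$
For the other values of $\ell$, the quantity $|M-m\ell|$ is at least a constant times $M+\ell$. Each such term is $O\big(\ell\,(|z|+M+\ell)^{-5}\big)$, and their sum is $O\big((|z|+M)^{-3}\big)$. Altogether,
$$G(z,M)=O\bigg(\frac M{(M+|z|^2)^2}+\frac1{(M+|z|^2)^{3/2}}\bigg).$$
This proves (i), and also (ii) when $r\le0$.

Now let $r>0$, and fix $A>0$. By (8) and the same splitting, the terms with $|M_n-m\ell|>A\sqrt n$ contribute $O(A^{-4})+o(1)$ to $nG(z_n,M_n)$.

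In the remaining terms we have $\ell\sim rn/m$. By (7), they form a Riemann sum in the last coordinate of $\omega$, with mesh asymptotic to $m/\sqrt\ell$. Letting $n\to\infty$ and then $A\to\infty$, we obtain
$$nG(z_n,M_n)\longrightarrow\frac1r\int_{\mathbb R}\psi\big(v\sqrt{m/r},\,u\big)\,du=\frac1r\,\phi_1\big(v\sqrt{m/r}\big)=\frac1m\,\phi_{r/m}(v).\qquad∎$$
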